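# Beyond the Fréchet law: self-decomposability of stable powers, and nonlinear images of gamma convolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosch and Simon proved that negative powers of gamma variables are self-decomposable. We extend this in two directions. First, we determine exactly which size-biased positive stable laws have all their positive powers self-decomposable. The Bosch–Simon theorem is the case of index $1/2$. In particular, every positive power of every positive stable variable is self-decomposable, which answers their question of 2013. Second, we show that $Xe^{\varphi(X)}$ is a generalized gamma convolution whenever $X$ is one and $\varphi'$ is a Stieltjes function, and we prove a converse that uses only Fréchet laws. Bondesson's power conjecture is the case $\varphi=c\log$.

## 1. Introduction

Write $\Gamma_t$ for a gamma variable of shape $t$, $B_{a,b}$ for a beta variable, and $S_\alpha$ for the positive stable variable with $\mathbb Ee^{-\lambda S_\alpha}=e^{-\lambda^\alpha}$, $0<\alpha<1$. A *generalized gamma convolution* (GGC) is a weak limit of finite sums of independent gamma variables with arbitrary scales. Every GGC is self-decomposable (SD), and every SD law is infinitely divisible.

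### 1.1. The best previous results

Bosch and Simon [4] proved that $\Gamma_t^{-r}$ is SD for all $t>0$ and $0<r<1$. The case $r\ge1$ was classical. It follows that all positive powers of $S_{1/2}$ are SD, and they asked whether the same holds for every $S_\alpha$. The following is now known.

* The GGC class is closed under independent products (Bondesson [3]). The variable $\Gamma_t^{-r}$ is a GGC for all $r,t>0$ (Bosch and Simon [5], who also characterize the SD negative powers of beta variables).
* $S_\alpha^\alpha$ is SD (Patie [7]). Moreover $S_\alpha^p$ is a GGC if $p\ge\alpha/2$, or if $p>0$ and $1/\alpha$ is an integer [6, 12]. Wang [12] proved in 2026 that $S_\alpha^p$ is infinitely divisible for all $p>0$, and left self-decomposability open in the remaining cases.
* Bondesson [3] conjectured that $X^q$ is a GGC whenever $X$ is one and $q\ge1$. Proofs are proposed in the 2026 preprints of Sjödin [11] and of Wang and Yin [13]. We claim no priority for this statement, and we do not assume it.
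* For a gamma variable $X$ and $a,b\ge0$, the variable $aX+bX^q$ is infinitely divisible if $1\le q\le2$, and is a GGC if $q=2$ (Privault and Yang [8]).

### 1.2. New results

For $0<\alpha<1$ and $t>0$, let $M_{\alpha,t}$ have the law of $S_\alpha^{-\alpha}$ reweighted by $x^{t-1}$. Equivalently,
$$
\mathbb E M_{\alpha,t}^s=\frac{\mathcal M(t+s)}{\mathcal M(t)}\quad(s>-t),\qquad \mathcal M(z)=\frac{\Gamma(z)}{\Gamma(1-\alpha+\alpha z)}. \tag{1}
$$
The variables $M_{\alpha,t}^{-r}$, $r>0$, are exactly the positive powers of the size-biased versions of $S_\alpha$. We have $M_{\alpha,1}\overset d=S_\alpha^{-\alpha}$, and the duplication formula gives $M_{1/2,t}\overset d=2\sqrt{\Gamma_{t/2}}$. Put $b=1/\alpha-1$ and
$$
t_\alpha=\sup_{y>1}\left(\frac b{y^b-1}-\frac1{y-1}-\frac{b+1}{y^{b+1}-1}\right).
$$

**Theorem 1.** *The following are equivalent.*

* *(a) $M_{\alpha,t}^{-r}$ is SD for every $r>0$.*
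* *(b) $\log M_{\alpha,t}$ is SD.*
* *(c) $t\ge t_\alpha$.*

*When they hold and $0<r<1$, the variable $M_{\alpha,t}^{-r}$ is distributed as the exponential functional of a spectrally negative Lévy process. Moreover,*
$$
t_\alpha=0\ \text{ if }\alpha\le\tfrac12,\qquad 0<t_\alpha\le1-\tfrac1{2\alpha}<\tfrac12\ \text{ if }\alpha>\tfrac12 .
$$
*In particular, $S_\alpha^p$ is SD for all $\alpha\in(0,1)$ and $p>0$.*

The theorem of [4] is the case $\alpha=1/2$. Its conclusion, for all $t$ and $r$, therefore holds exactly when $\alpha\le1/2$. The case $t=1$ settles the question left open in [4] and [12]. In general "SD" cannot be replaced by "GGC"; see the remark in Section 5.

The second theorem extends the GGC results. A *Fréchet variable* is one with distribution function $\exp(-cx^{-a})$, where $a,c>0$.

**Theorem 2.** *Let $\varphi:(0,\infty)\to\mathbb R$ be continuous and nondecreasing. Put $g_s(x)=xe^{s\varphi(x)}$ and $g_s(0)=0$. The following are equivalent.*

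* *(i) $\varphi$ is differentiable and $\varphi'$ is a Stieltjes function.*
* *(ii) $g_s(X)$ is a GGC for every $s>0$ and every GGC variable $X$.*
* *(iii) $g_s(X)$ is a GGC for every $s>0$ and every Fréchet variable $X$.*

The power conjecture is statement (ii) for the single function $\varphi=\log$.

**Corollary 3.** *If $X$ is a GGC, then so are:*

1. *$X/L(X)$, where $L$ is the Laplace transform of any GGC;*
2. *$Q(X)$, where $Q$ is any polynomial with positive leading coefficient and only real nonpositive zeros;*
3. *$\int X^q\,\mu(dq)$, where $\mu$ is any finite positive measure on $[1,2]$.*

*In particular, $\int\Gamma_t^{-q}\,\mu(dq)$ is a GGC for all $r,t>0$ and every finite positive measure $\mu$ on $[r,2r]$.*

The last integral combines powers of the same gamma variable. The theorems of [4, 5] on $\Gamma_t^{-r}$ are the case of a point mass. Item 3 also strengthens the infinite divisibility result of [8].

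## 2. Quoted facts

**(F1)** [9, §15] The SD class is closed under affine maps and weak limits. Suppose an infinitely divisible law has Lévy measure $x^{-1}\kappa(x)\mathbf 1_{x>0}\,dx$ with $\kappa$ continuous. Then it is SD if and only if $\kappa$ is nonincreasing.

**(F2)** [1, Proposition 2] Let $Z$ be a spectrally negative Lévy process with $\mathbb Ee^{uZ_1}=e^{\psi(u)}$ and $\psi'(0+)>0$. Let $I=\int_0^\infty e^{-Z_s}ds$. Then
$$
\mathbb EI^{-j}=\psi'(0+)\,\frac{\psi(1)\cdots\psi(j-1)}{(j-1)!},\qquad j\ge1,
$$
and these moments determine the law of $1/I$. The variable $I$ is SD, by the Markov property at upward passage times [4, §2].

**(F3)** [2], [3, Theorem 1], [5] The GGC class is closed under dilations, positive translations, weak limits and independent products. It contains $B_{a,b}^{-1}$ and $\Gamma_t^{-r}$ for all positive parameters.

**(F4)** [10, Chapters 6–7] A *Stieltjes function* has the form $d+\int_{[0,\infty)}(x+a)^{-1}\mu(da)$ with $d\ge0$ and $\mu\ge0$. Let $\mathbb H$ be the upper half-plane. Call a real function on $(0,\infty)$ *Pick* if it extends holomorphically to $\mathbb C\setminus(-\infty,0]$ with nonnegative imaginary part on $\mathbb H$. The nonnegative Pick functions are the *complete Bernstein functions*, and they are closed under composition. A function $f$ is complete Bernstein if and only if $f(x)/x$ is Stieltjes.

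**(F5)** [2, Chapters 5–6] The Laplace transform of a GGC is hyperbolically completely monotone (HCM). The HCM class is closed under finite pointwise limits and under $F(x)\mapsto Cx^\gamma F(cx^{\pm1})$, where $C,c>0$ and $\gamma\in\mathbb R$. By the canonical representation of HCM functions, if $F>0$ is HCM then $F$ is analytic and $-xF'(x)/F(x)$ is Pick.

## 3. Theorem 1 for exponents $r<1$

We use (F2) as in [4]. The new ingredient is a representation of the tail of the Lévy measure as a mixture of elementary functions that do not depend on $r$.

In this section $\sigma=1/\alpha=b+1$, $x>0$ and $y=e^x$. Define
$$
k(x)=\frac y{y-1}-\frac y{y^\sigma-1}=\frac{y^2(y^b-1)}{(y-1)(y^\sigma-1)},\qquad \omega(y)=\frac b{y^b-1}-\frac1{y-1}.
$$
We have
$$
\frac d{dx}\,\omega(e^x)=\frac1{4\sinh^2(x/2)}-\frac{b^2}{4\sinh^2(bx/2)}.
$$
This has the sign of $b-1$, because $u^{-1}\sinh u$ is increasing. Hence
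$$
\omega\text{ is monotone on }(1,\infty),\qquad\omega(1+)=\frac{1-b}2,\qquad\omega(\infty)=0. \tag{2}
$$

### 3.1. The logarithm and the threshold

Note that $1-\alpha+\alpha z=\alpha(z+b)$. The formula $(\log\Gamma)''(z)=\int_0^\infty xe^{-zx}(1-e^{-x})^{-1}dx$ therefore gives
$$
(\log\mathcal M)''(z)=\int_0^\infty xe^{-zx}k(x)\,dx,\qquad z>0. \tag{3}
$$
Integrating twice and using (1), we see that $-\log M_{\alpha,t}$ is infinitely divisible with Lévy density $x^{-1}e^{-tx}k(x)$ on $(0,\infty)$. Also
$$
\frac{k'(x)}{k(x)}=\omega(y)-\frac\sigma{y^\sigma-1},
$$
and the supremum of this expression is $t_\alpha$. By (F1), (b) and (c) are equivalent.

If $b\ge1$, then $k'/k$ is negative by (2) and tends to $0$ at infinity, so $t_\alpha=0$. If $b<1$, then $k'/k\sim by^{-b}$ at infinity, so $t_\alpha>0$. In that case (2) gives $t_\alpha\le(1-b)/2=1-1/(2\alpha)$.

Since $(M_{\alpha,t}^{-r}-1)/r\to-\log M_{\alpha,t}$ as $r\downarrow0$, (a) implies (b). It remains to prove that (c) implies (a).

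### 3.2. A monotonicity lemma

For $c>0$, let $w=w_c(y)\in(1,y)$ be the unique solution of
$$
y=w+c\,(w^\sigma-1)^\alpha ,
$$
and put
$$
k_c(x)=\frac y{yw^b-1}-\frac y{y^\sigma-1}>0 .
$$

**Lemma 4.** *The ratio $k_c/k$ is nonincreasing, and*
$$
\int_x^\infty k_c(\xi)\,d\xi=\int_{w_c(y)}^y\frac{du}{u^\sigma-1}. \tag{4}
$$

*Proof.* Put $\Delta=yw^b-1$ and $v=y/w$. Then $1<v<y$ and $\Delta>y-1$. Differentiating the equation for $w$ gives
$$
\frac{dy}{dw}=1+\frac{(y-w)w^b}{w^\sigma-1}=\frac\Delta{w^\sigma-1}.
$$
So the right side of (4) has $x$-derivative $-k_c(x)$. It tends to $0$ as $x\to\infty$, since $w\to\infty$ and $\sigma>1$. This proves (4).

The same computation gives
$$
\varepsilon:=\frac{d\log w}{dx}=1-\frac{v-1}\Delta\in(0,1).
$$
We have
$$
\frac{k_c}k=\frac{y^b-w^b}{\Delta}\cdot\frac{y-1}{y^b-1},
$$
and the logarithmic derivatives of the factors are
$$
\frac d{dx}\log(y^b-w^b)=b+\frac{b(1-\varepsilon)}{v^b-1},\qquad
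\frac d{dx}\log\Delta=(1+b\varepsilon)\Big(1+\frac1\Delta\Big),
$$
$$
\frac d{dx}\log\frac{y-1}{y^b-1}=1-b-\omega(y).
$$
Using $1/\Delta=(1-\varepsilon)/(v-1)$, we obtain
$$
\frac d{dx}\log\frac{k_c}k=(1-\varepsilon)\,\omega(v)-\omega(y)-b\varepsilon\Big(1+\frac1\Delta\Big). \tag{5}
$$

Suppose $b\le1$. By concavity of $u^b$, the function $(u-1)\omega(u)=b\frac{u-1}{u^b-1}-1$ is nonnegative and nondecreasing on $(1,\infty)$. Hence
$$
(1-\varepsilon)\,\omega(v)=\frac{(v-1)\omega(v)}\Delta\le\frac{(y-1)\omega(y)}\Delta\le\omega(y).
$$

Suppose $b>1$. By (2), $\omega$ is increasing and $\omega>-b$. Hence
$$
(1-\varepsilon)\,\omega(v)-\omega(y)\le-\varepsilon\,\omega(y)\le b\varepsilon .
$$

In both cases (5) is negative. ∎

### 3.3. The Lévy process

Fix $r\in(0,1)$ and define
$$
\ell(x)=\frac1C\int_0^\infty rc^{-r-1}k_c(x)\,dc,\qquad C=\alpha\,\Gamma(\alpha r)\,\Gamma(1-r).
$$

**Lemma 5.** *For $z>0$,*
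$$
\frac{\mathcal M(z+r)}{\mathcal M(z)}=\int_0^\infty(1-e^{-zx})\,\ell(x)\,dx .
$$

*Proof.* For $1<u<y$, the condition $u>w_c(y)$ is equivalent to $c>(y-u)(u^\sigma-1)^{-\alpha}$. By (4) and Tonelli's theorem,
$$
C\int_x^\infty\ell(\xi)\,d\xi=\int_1^y(y-u)^{-r}(u^\sigma-1)^{\alpha r-1}\,du .
$$
Multiply by $ze^{-zx}\,dx=zy^{-z-1}dy$ and integrate. The left side becomes $C\int_0^\infty(1-e^{-zx})\ell(x)\,dx$. On the right side we use two beta integrals:
$$
z\int_u^\infty y^{-z-1}(y-u)^{-r}dy=u^{-z-r}\,\frac{\Gamma(1-r)\Gamma(z+r)}{\Gamma(z)},
$$
$$
\int_1^\infty u^{-z-r}(u^\sigma-1)^{\alpha r-1}du=\frac{\alpha\,\Gamma(\alpha r)\,\Gamma(1-\alpha+\alpha z)}{\Gamma(1-\alpha+\alpha z+\alpha r)} .
$$
The second follows by taking $u^{-\sigma}$ as the variable. So the right side equals $C\mathcal M(z+r)/\mathcal M(z)$. ∎

Now assume $t\ge t_\alpha$. Then $e^{-tx}k(x)$ is nonincreasing. By Lemma 4, so is each $e^{-tx}k_c(x)$, and hence so is $e^{-tx}\ell(x)$. By Lemma 5, this last function is finite and tends to $0$ at infinity. There is therefore a positive measure $\nu$ on $(0,\infty)$ with
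$$
\nu((x,\infty))=r^{-1}e^{-tx/r}\ell(x/r)\quad\text{for almost every }x.
$$
Put $\phi(u)=\mathcal M(t+ru+r)/\mathcal M(t+ru)$. Lemma 5 gives
$$
\phi(u)-\phi(0)=\int_0^\infty(1-e^{-ux})\,\nu((x,\infty))\,dx,
$$
and so
$$
\psi(u):=u\phi(u)=\phi(0)\,u+\int_0^\infty(e^{-ux}-1+ux)\,\nu(dx).
$$
This is finite, so $\int(x\wedge x^2)\,\nu(dx)<\infty$. Thus $\psi$ is the Laplace exponent of a spectrally negative Lévy process with mean $\phi(0)>0$. By (F2), its exponential functional $I$ satisfies
$$
\mathbb EI^{-j}=\phi(0)\phi(1)\cdots\phi(j-1)=\frac{\mathcal M(t+rj)}{\mathcal M(t)}=\mathbb EM_{\alpha,t}^{rj},\qquad j\ge1 .
$$
By (F2) again, $M_{\alpha,t}^{-r}\overset d=I$, and this law is SD. The exponents $r\ge1$ are treated in Section 5.

## 4. Proof of Theorem 2

The implication (ii)⇒(iii) follows from (F3). We prove (i)⇒(ii) in §§4.1–4.4, and (iii)⇒(i) in §4.5.

Like Wang and Yin [13], we differentiate along a flow and write exponentially tilted gamma convolutions as gamma sums. They construct an evolution of Thorin measures. We work instead with the Taylor coefficients of the density at $0$, which reduces the problem to finite-dimensional differential equations.

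### 4.1. A local criterion

Fix $\beta>0$. Let $\mathcal A_\beta$ be the set of probability densities $f(x)=x^{\beta-1}A(x)$ on $(0,\infty)$ such that $A$ is analytic in a neighbourhood of $[0,\infty)$ and $A(0)>0$. If $A(x)=\sum A_jx^j$ near $0$, define the formal Laplace transform
$$
\widehat f(\lambda)=\sum_{j\ge0}A_j\Gamma(\beta+j)\lambda^{-\beta-j}.
$$
There is a unique real sequence $m=(m_j)_{j\ge1}$ such that, as formal series,
$$
\widehat f=A_0\Gamma(\beta)L_m,\qquad L_m(\lambda):=\lambda^{-\beta}\exp\sum_{j\ge1}\frac{m_j}j(-\lambda)^{-j}. \tag{6}
$$
We call the $m_j$ the *formal Thorin moments* of $f$. The ratio $A_j/A_0$ is a polynomial in $m_1,\dots,m_j$, and $m_j$ is a polynomial in $A_1/A_0,\dots,A_j/A_0$.

Let $\mathcal U$ be the set of finitely supported positive measures $U=\sum_i\beta_i\delta_{c_i}$ on $[0,\infty)$ with total mass $\beta$. If $m_j=\int c^j\,U(dc)$ for all $j$, then $L_m=\prod_i(\lambda+c_i)^{-\beta_i}$. The convolution of the functions $x^{\beta_i-1}e^{-c_ix}/\Gamma(\beta_i)$ has this Laplace transform, and it equals
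$$
\frac{x^{\beta-1}}{\Gamma(\beta)}\,\mathbb Ee^{-xD_U},\qquad D_U=\sum_ic_iW_i, \tag{7}
$$
where $(W_i)$ is a Dirichlet vector with parameters $(\beta_i)$. In particular, a finite gamma convolution of total shape $\beta$ has its density in $\mathcal A_\beta$.

Let $K_N\subset\mathbb R^N$ be the closure of $\{(\int c^j\,U(dc))_{1\le j\le N}:U\in\mathcal U\}$. This set is convex.

**Lemma 6.** *If $f\in\mathcal A_\beta$ and $(m_1,\dots,m_N)\in K_N$ for every $N$, then $f$ is a GGC density.*

*Proof.* Choose $U_N\in\mathcal U$ such that the $j$-th moment of $U_N$ tends to $m_j$ for every $j$. By (6) and (7),
$$
\mathbb ED_{U_N}^j\longrightarrow(-1)^jj!\,A_j/A_0\qquad\text{for every }j.
$$
Along a subsequence, $D_{U_N}$ converges in law to a variable $D\ge0$ with these limits as its moments. Since $A$ is analytic at $0$, the variable $D$ has a finite exponential moment, and $\mathbb Ee^{-xD}=A(x)/A_0$ near $0$. By analyticity this identity holds for all $x\ge0$.

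Fix $\eta>0$. After normalization, $x^{\beta-1}e^{-\eta x}\,\mathbb Ee^{-xD_{U_N}}$ is the density of a finite gamma convolution, by (7) with rates $c_i+\eta$. By dominated convergence, these densities converge in $L^1$ along the subsequence to the normalization of $e^{-\eta x}f(x)$. The latter is therefore a GGC density. Now let $\eta\downarrow0$. ∎

### 4.2. The key inequality

For a power series $v(x)=\sum_{l\ge2}v_lx^l$, define $V_j(v,m)$ by the formal identity
$$
\sum_{j\ge1}\frac{V_j(v,m)}j(-\lambda)^{-j}=-\lambda\sum_{l\ge2}v_l\,\frac{(-\partial_\lambda)^lL_m}{L_m}. \tag{8}
$$
The $l$-th quotient on the right is $\lambda^{-l}$ times a series in $1/\lambda$ whose $i$-th coefficient is a polynomial in $m_1,\dots,m_i$. Therefore $V_j$ depends only on $v_2,\dots,v_{j+1}$ and $m_1,\dots,m_{j-1}$. It is linear in the former and polynomial in the latter.

**Lemma 7.** *Let $v(x)=x\log(1+x/a)$ with $a>0$. Let $m$ be the moment sequence of some $U\in\mathcal U$. Let $P(u)=\sum_{j=0}^Np_ju^j$ be nonnegative on $[0,\infty)$ and zero on the support of $U$. Then*
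$$
\sum_{j=1}^Np_jV_j(v,m)\ge0 .
$$

*Proof.* Write $U=\sum_{i=1}^n\beta_i\delta_{c_i}$ with $0\le c_1<\dots<c_n$ and $\beta_i>0$. Let $\gamma_i$ be independent gamma variables of shapes $\beta_i$ and unit scale. For $\lambda>0$,
$$
\frac{(-\partial_\lambda)^lL_m}{L_m}=\mathbb E\Big(\sum_i\frac{\gamma_i}{\lambda+c_i}\Big)^l .
$$
Put $u=-\lambda$ and $T(u)=\sum_i\gamma_i/(u-c_i)$. Then (8) reads
$$
\sum_{j\ge1}\frac{V_j}j\,u^{-j}=\mathbb E\big[u\,v(-T(u))\big],
$$
where the expectation is taken coefficient by coefficient in the expansion at $u=\infty$. Each coefficient is a polynomial in the $\gamma_i$, so it is integrable. Multiplying by $P'(u)$ shows that $\sum p_jV_j=\mathbb ER$, where $R$ is the coefficient of $u^{-1}$ in
$$
-uP'(u)\,T(u)\log\big(1-T(u)/a\big).
$$
We show that $R\ge0$ for all positive values of the $\gamma_i$.

Set $c_{n+1}=\infty$. The equation $T=a$ has exactly one root $d_i$ in each interval $(c_i,c_{i+1})$. Thus $1-T(u)/a=\prod_i\frac{u-d_i}{u-c_i}$, and for large $|u|$,
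$$
-\log\big(1-T(u)/a\big)=\sum_i\int_{c_i}^{d_i}\frac{d\xi}{u-\xi}.
$$
Every positive $c_i$ is a multiple zero of $P$. So $c_iP'(c_i)=0$ for all $i$, and $Q(u)=uP'(u)T(u)$ is a polynomial. The coefficient of $u^{-1}$ in $Q(u)/(u-\xi)$ is $Q(\xi)$. Hence
$$
R=\sum_i\int_{c_i}^{d_i}P'(\xi)\,\xi T(\xi)\,d\xi .
$$
Now integrate by parts. The product $P(\xi)\,\xi T(\xi)$ tends to $0$ at $c_i$, because $\xi P(\xi)$ has a multiple zero there. Also $T(d_i)=a$ and $(\xi T(\xi))'=-\sum_l\gamma_lc_l/(\xi-c_l)^2$. Therefore
$$
R=\sum_i\left(a\,d_iP(d_i)+\int_{c_i}^{d_i}P(\xi)\sum_l\frac{\gamma_lc_l}{(\xi-c_l)^2}\,d\xi\right)\ge0 .\qquad∎
$$

### 4.3. The flow

Assume for now that $\varphi$ is a finite sum
$$
\varphi(x)=\sum_i\theta_i\log(1+x/a_i),\qquad\theta_i,a_i>0. \tag{9}
$$
For $0\le s\le1$, the map $g_s$ is an analytic diffeomorphism of $[0,\infty)$ with $g_s'(0)=1$. Let $h_s$ be its inverse, which is jointly analytic in $(s,y)$. Then
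$$
\partial_sg_s=v^{(s)}\circ g_s,\qquad\text{where }v^{(s)}(y)=y\,\varphi(h_s(y)).
$$

**Lemma 8.** *The conclusion of Lemma 7 also holds for $v=v^{(s)}$.*

*Proof.* We first show that $h_s$ is a complete Bernstein function. This is clear for $s=0$. For $s>0$, let $G(z)=\log z+s\varphi(z)$ on $\mathbb H$. Since $\operatorname{Im}G'<0$ and $\mathbb H$ is convex, $G$ is injective (the Noshiro–Warschawski criterion).

We have $|G|\to\infty$ at $0$, at each $-a_i$ and at infinity. At all other real points $G$ extends continuously, with $\operatorname{Im}G=0$ on the positive axis and $\operatorname{Im}G\ge\pi$ on the negative axis. So the open set $G(\mathbb H)$ has no boundary point in the strip $\{0<\operatorname{Im}\zeta<\pi\}$. It meets this strip, and therefore contains it. Thus $y\mapsto G^{-1}(\log y)$ maps $\mathbb H$ into $\mathbb H$. It continues $h_s$ analytically, because $h_s'>0$ and $G$ is injective. Hence $h_s$ is complete Bernstein.

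Put $\chi(x)=x\varphi'(x)$, a bounded complete Bernstein function, and $\Phi=\varphi\circ h_s$. Then
$$
y\,\Phi'(y)=\frac{\chi(h_s(y))}{1+s\chi(h_s(y))}
$$
is bounded and complete Bernstein. By (F4), $\Phi'$ is a Stieltjes function. It vanishes at infinity and is finite at $0$, and $\Phi(0)=0$. Hence there is a positive measure $\mu_s$ such that
$$
v^{(s)}(y)=\int_{(0,\infty)}y\log(1+y/a)\,\mu_s(da).
$$
All derivatives of $\Phi$ are finite at $0$. By monotone convergence, each Taylor coefficient of $v^{(s)}$ at $0$ is the $\mu_s$-integral of the corresponding coefficient of the integrand. Since $V_j$ is linear in finitely many of these coefficients, Lemma 7 gives the result. ∎

### 4.4. Proof of (i)⇒(ii)

Keep assumption (9), and let $X$ be a finite gamma convolution with density $f\in\mathcal A_\beta$. The density $f_s=(f\circ h_s)\,h_s'$ of $g_s(X)$ lies in $\mathcal A_\beta$, with the same leading coefficient $A_0$. It satisfies
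$$
\partial_sf_s=-(v^{(s)}f_s)'.
$$
Taking formal Laplace transforms term by term gives $\partial_s\widehat f_s=-\lambda\,v^{(s)}(-\partial_\lambda)\widehat f_s$.

Fix $N$, and let $m(s)\in\mathbb R^N$ consist of the first $N$ formal Thorin moments of $f_s$. By (6) and (8),
$$
m'(s)=V(v^{(s)},m(s)),\qquad V=(V_1,\dots,V_N),\qquad m(0)\in K_N .
$$
We show that $m(s)$ stays in $K_N$, using the classical Nagumo–Bony invariance argument. Let $\bar m$ be the point of $K_N$ nearest to $m(s)$, and put $p=\bar m-m(s)$. We claim that
$$
\langle p,V(v^{(s)},\bar m)\rangle\ge0. \tag{10}
$$

Assume $p\neq0$. Put $p_0=-\langle p,\bar m\rangle/\beta$ and $P(u)=\sum_{j=0}^Np_ju^j$. By convexity, $\langle p,\tilde m-\bar m\rangle\ge0$ for all $\tilde m\in K_N$. Taking for $\tilde m$ the moments of $\beta\delta_c$ gives $P(c)\ge0$ for all $c\ge0$. In particular $p_N\ge0$.

Take measures in $\mathcal U$ whose moment vectors tend to $\bar m$. They are tight, so a subsequence converges weakly to a measure $U$ of mass $\beta$. By uniform integrability, the moments of $U$ of order $j<N$ equal $\bar m_j$. By Fatou's lemma, its $N$-th moment is at most $\bar m_N$. Therefore
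$$
0\le\int P\,dU\le\beta p_0+\langle p,\bar m\rangle=0 .
$$
So $U$ is carried by the finitely many zeros of $P$, and $U\in\mathcal U$. Since $V$ does not depend on the $N$-th coordinate, Lemma 8 applied to $U$ and $P$ gives (10).

The squared distance to a closed convex set is $C^1$, and here its gradient at $m(s)$ is $-2p$. So $\delta(s)=\operatorname{dist}(m(s),K_N)^2$ satisfies, by (10),
$$
\delta'(s)=-2\langle p,V(v^{(s)},m(s))\rangle\le2\big\langle p,\,V(v^{(s)},\bar m)-V(v^{(s)},m(s))\big\rangle\le C\,\delta(s).
$$
The last step holds because $V(v^{(s)},\cdot)$ is Lipschitz on bounded sets, uniformly in $s\in[0,1]$. As $\delta(0)=0$, Gronwall's lemma gives $m(1)\in K_N$. This holds for every $N$, so $Xe^{\varphi(X)}$ is a GGC by Lemma 6.

Now let $\varphi$ be any function satisfying (i). Then
$$
\varphi(x)=\varphi(1)+d(x-1)+\int_{[0,\infty)}\log\frac{x+a}{1+a}\,\mu(da).
$$
This is a pointwise limit on $(0,\infty)$ of functions (9) plus constants: discretize $\mu$ using atoms in $(0,\infty)$, and use $x=\lim_{a\to\infty}a\log(1+x/a)$. The constants only dilate $Xe^{\varphi(X)}$. By (F3), $g_1(X)$ is a GGC for every finite gamma convolution $X$. Since $g_1$ is continuous on $[0,\infty)$, a second weak limit extends this to every GGC. Replacing $\varphi$ by $s\varphi$ gives (ii).

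### 4.5. Proof of (iii)⇒(i)

Each $g_s$ is an increasing homeomorphism of $(0,\infty)$. Its inverse $h_s$ satisfies $h_s(y)=ye^{-s\varphi(h_s(y))}$, so $h_s(y)/y$ is nonincreasing. By (iii), $\exp(-c\,h_s^{-a})$ is a GGC distribution function. By (F5),
$$
\lambda\mapsto e^c\int_0^\infty e^{-\lambda y}\exp\big(-c\,h_s(y)^{-a}\big)\,dy
$$
is HCM for all $a,c,s>0$. Take $c=j/a$ with $j\in\mathbb N$, and let $a\downarrow0$. By monotone convergence, the finite function $\int_0^\infty e^{-\lambda y}h_s(y)^j\,dy$ is HCM.

We conclude with a Post–Widder limit. Take $s=1/j$, so that $h_s(y)^j=y^jE_j(y)$ with $E_j=e^{-\varphi\circ h_{1/j}}$. The functions $E_j$ are nonincreasing and converge to $e^{-\varphi}$ locally uniformly on $(0,\infty)$. By (F5),
$$
F_j(x)=\frac{(j/x)^{j+1}}{j!}\int_0^\infty e^{-jy/x}y^jE_j(y)\,dy=\mathbb E\,E_j\big(x\Gamma_{j+1}/j\big)
$$
is HCM. Fix $x>0$ and $0<\eta<x/e$. Since $y^jE_j(y)$ is increasing, the range $y\le\eta$ contributes at most $(e\eta/x)^jE_j(\eta)$, which tends to $0$. On $y>\eta$ the functions $E_j$ are uniformly bounded. The law of large numbers now gives $F_j(x)\to e^{-\varphi(x)}$.

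Thus $e^{-\varphi}$ is HCM, and $x\varphi'(x)$ is Pick by (F5). It is also nonnegative, so $\varphi'$ is Stieltjes by (F4). This completes the proof of Theorem 2. ∎

## 5. Remaining proofs

**End of the proof of Theorem 1.** We show that $M_{\alpha,t}^{-r}$ is a GGC for all $r\ge1$ and $t>0$. We use a beta factorization, given in [6] for $t=1$. The identity
$$
\mathcal M(z)=\alpha\,\frac{\Gamma(z)}{\Gamma(z+b)}\,\mathcal M(z+1/\alpha)
$$
and (1) give, with independent factors,
$$
M_{\alpha,t}\overset d=M_{\alpha,t+N/\alpha}\prod_{j=0}^{N-1}B_{t+j/\alpha,\,b}.
$$
By (3), the variance of $\log M_{\alpha,t+N/\alpha}$ tends to $0$ as $N\to\infty$. Hence there are constants $c_N>0$ such that $c_N\prod_{j<N}B_{t+j/\alpha,b}^{-1}$ converges in law to $M_{\alpha,t}^{-1}$. By (F3), $M_{\alpha,t}^{-1}$ is a GGC. Theorem 2 with $\varphi=\log$ then shows that $M_{\alpha,t}^{-r}$ is a GGC, hence SD, for every $r\ge1$. Together with Section 3, this proves Theorem 1. ∎

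**Remark.** If $1/\alpha$ is not an integer, then $M_{\alpha,t}^{-r}$ fails to be a GGC for all sufficiently small $r$. Otherwise $-\log M_{\alpha,t}$ would be a weak limit of translated GGCs, and $e^{-tx}k(x)$ would be completely monotone [2, Chapter 7]. But
$$
k(x)=\sum_{j\ge0}e^{-jx}-\sum_{j\ge1}e^{-(j/\alpha-1)x}
$$
is the Laplace transform of a signed measure with a negative atom at $b$.

**Proof of Corollary 3.** For item 1, take $\varphi=-\log L$. Its derivative is Stieltjes by Thorin's representation [2, §3.1].

For item 2, we may assume that $Q$ is not constant. Write $Q(x)=C\prod_i(x+a_i)$ with $0\le a_1\le a_2\le\cdots$. Apply Theorem 2 to the GGC $X+a_1$ and to $\varphi(x)=\log C+\sum_{i\ge2}\log(x+a_i-a_1)$.

For item 3, assume $\mu\ne0$, and put $J(z)=\int z^{q-1}\mu(dq)$ and $\varphi=\log J$. Let $z=\rho e^{i\theta}$ with $0<\theta<\pi$. All the numbers $z^{q-1}$ lie in a sector of opening $\theta<\pi$, so $J(z)\ne0$. Symmetrizing in $q$ and $q'$ gives
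$$
\operatorname{Im}\big(zJ'(z)\overline{J(z)}\big)=\frac12\iint\rho^{\,q+q'-2}\,(q-q')\sin\big((q-q')\theta\big)\,\mu(dq)\,\mu(dq')\ge0,
$$
because $|q-q'|\le1$. So $x\varphi'(x)$ is complete Bernstein, and Theorem 2 applies to $XJ(X)=\int X^q\mu(dq)$.

The final assertion is item 3 for $X=\Gamma_t^{-r}$. ∎
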